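\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,lmodern,titlesec,geometry}
\usepackage[hidelinks]{hyperref}
\titleformat*{\subsection}{\itshape\mdseries}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbf C}
\newcommand{\rH}{\mathrm H}
\newcommand{\rE}{\mathrm E}
\newcommand{\rd}{\mathrm d}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\sI}{\mathscr I}
\newcommand{\sT}{\mathscr T}
\newcommand{\sH}{\mathscr H}
\newcommand{\RHom}{\mathrm R\mathscr H\!\mathit{om}}
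\newcommand{\ctr}{\mathbin{\lrcorner}}
\title{Non-degeneration of Ext spectral sequences\\ of complex Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The main theorem of arXiv:1907.04742, a degeneration criterion for the local-to-global $\Ext$ spectral sequence of a smooth Lagrangian, is false as stated. We give counterexamples, including one for the structure sheaf, and a short proof of a corrected theorem.
\end{abstract}

\subsection{Introduction.}
Let $i:L\hookrightarrow X$ be a smooth connected Lagrangian in a projective hyperkähler variety of dimension $2n$, and let $\omega\in\rH^1(L,\Omega^1_L)$ be the restriction of an ample class. Each line bundle $\sL$ on $L$ has a local-to-global spectral sequence
\[
\rE(\sL):\qquad \rE_2^{p,q}=\rH^p(L,\Omega_L^q)\Rightarrow\Ext^{p+q}(i_*\sL,i_*\sL).
\]
Throughout, degeneration means degeneration at $\rE_2$. Mladenov \cite[Theorems 0.1.1--0.1.3]{M1} states the following, the first being the main theorem and the others its applications.
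\begin{itemize}
\item[(A)] $\rE(\sL)$ degenerates if and only if $\rd_2(\omega)=0$.
\item[(B)] $\rE(\sL)$ degenerates if $\sL$ extends to the first infinitesimal neighbourhood of $L$.
\item[(C)] $\rE(\sL)$ degenerates if $\sL$ is a rational power of the canonical bundle $K_L$.
\end{itemize}
We set out to simplify the proof of (A). We do not prove it, because it is false, as are (B) and (C). The first two theorems below are the counterexamples, and the third is what we prove in place of (A).

\begin{theorem}\label{surface}
There are a projective K3 surface $S$, a Lagrangian abelian surface $L\subset S^{[2]}$ and a line bundle $\sL$ on $L$ such that $\rd_2$ kills every Kähler class of $L$, while
\[
\rd_2:\rH^0(L,\Omega_L^1)\to\rH^2(L,\sO_L)
\]
is non-zero. Thus \textup{(A)} fails.
\end{theorem}

\begin{theorem}\label{fivefold}
There is a smooth Lagrangian $L$ in a projective hyperkähler tenfold such that
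\[
\rd_2:\rH^1(L,\Omega_L^2)\to\rH^3(L,\Omega_L^1)
\]
is non-zero whenever $c_1(\sL)=s\,c_1(K_L)$ with $s\ne\frac12$. In particular $\rE(\sO_L)$ does not degenerate, so \textup{(B)} and \textup{(C)} fail.
\end{theorem}

Write $\KS:\rH^p(L,\Omega^1_L)\to\rH^{p+1}(L,\sT_L)$ for the connecting map of the conormal sequence, and $\ctr$ for contraction.

\begin{theorem}\label{corrected}
For all $X$, $L$, $\omega$ and $\sL$ as in the opening paragraph:
\begin{enumerate}
\item $\rd_2(x)=\pm\,\KS\big(c_1(\sL)-\tfrac12c_1(K_L)\big)\ctr x$ for every $x\in\rH^p(L,\Omega^q_L)$;
\item $\rd_2(\omega)=0$;
\item $\rE(\sL)$ degenerates if and only if $\dim\Ext^n(i_*\sL,i_*\sL)=b_n(L)$.
\end{enumerate}
\end{theorem}

\subsection{Method of proof.}
Theorem \ref{surface} is elementary, and its proof in \S\ref{sec:surface} can be read on its own. On a surface $\rd_2(\omega)$ lies in $\rH^3(L,\sO_L)=0$. On the other hand, $\rd_2$ of a normal vector field is the obstruction to carrying $\sL$ along as $L$ moves, and this need not vanish.

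To compute $\rd_2$ in all bidegrees, we compare different line bundles. Twisting $\sL$ by $\sM$ changes $\rd_2$ by contraction with $\KS(c_1(\sM))$, while replacing $\sL$ by $\sL^\vee\otimes K_L$ changes its sign. These two facts determine $\rd_2$. For Theorem \ref{fivefold} we evaluate the formula on the moduli space of stable bundles on a curve in a K3 surface, where it detects the variation of the periods of the curve.

\subsection{Generality.}
We work over $\C$. The first counterexample is defined over $\mathbf Q$, and its proof works over any algebraically closed field of characteristic $0$. The formula for $\rd_2$ needs no symplectic form: it holds for any smooth subvariety of a smooth quasi-projective variety, with the determinant of the normal bundle in place of $K_L$.

\subsection{Context.}
When $\sL^{\otimes2}\cong K_L$, Mladenov \cite{M2} proves degeneration by deformation quantisation, independently of (A). That result is unaffected, and Theorem \ref{fivefold} shows that $\frac12$ is the only exponent for which (C) holds in general. The closest recent work is \cite[Theorem 1.11]{M3}, which reduces degeneration to the vanishing of the maps $\rd_2^{p,1}$ when $\bigoplus\rH^p(L,\Omega^q_L)$ is generated by classes with $q\le1$. We know of no earlier counterexample to (A), (B) or (C).

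Several ingredients are due to others. The class $\KS(c_1(\sM))$ is the obstruction class of Huybrechts--Thomas \cite{HT} and Arinkin--C\u{a}ld\u{a}raru \cite{AC}. Proposition \ref{obstruction} is a special case of their results, which we reprove, and this class is already used in \cite{M1} to describe $\rd_2$ on the top row. Katz and Sharpe \cite{KSh} discuss $\rd_2$ on normal vector fields, and its possible non-vanishing, for branes in Calabi--Yau manifolds. The class $c_1(\sL)-\frac12c_1(K_L)$ is familiar from the quantisation of line bundles \cite{BGKP}. The use of hard Lefschetz follows Deligne \cite{D} and \cite{M1}. The Lagrangian in Theorem \ref{fivefold} comes from Donagi--Ein--Lazarsfeld \cite{DEL}. We were led to it by Hitchin \cite{Hi}, who obtains deformations of moduli spaces of bundles by contracting symmetric tensors with a first Chern class.

\subsection{Plan of paper.}
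In \S\ref{sec:general} we compute $\rd_2$ for a line bundle on a smooth subvariety. The three theorems are proved in \S\ref{sec:applications}, and Remark \ref{gap} locates the step of \cite{M1} that fails. In \S\ref{sec:variants} we recover (B) and (C) for surfaces and some other Lagrangians.

\section{General results}\label{sec:general}

\subsection{Notation.}
In this section $i:Z\hookrightarrow X$ is a closed embedding of smooth quasi-projective varieties, with codimension $m$, ideal $\sI$ and normal bundle $\sN=(\sI/\sI^2)^\vee$. Pull-backs, tensor products and duals are derived. The symbol $\pm$ denotes a sign which depends only on degrees.

The sequence $0\to\sN^\vee\to\Omega^1_X|_Z\to\Omega^1_Z\to0$ has connecting maps
\[
\KS:\rH^p(Z,\Omega^1_Z)\to\rH^{p+1}(Z,\sN^\vee).
\]
They kill classes restricted from $X$, and $\KS(e\cup f)=\KS(e)\cup f$ for $f\in\rH^*(Z,\sO_Z)$. For a line bundle $\sM$ with transition functions $g_{ab}$, we let $c_1(\sM)\in\rH^1(Z,\Omega^1_Z)$ be the class of $d\log g_{ab}$.

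A bounded complex $\mathscr F$ on $Z$ has a hypercohomology spectral sequence with $\rE_2^{p,q}=\rH^p(Z,\sH^q\mathscr F)$. We use the standard fact that a morphism $\mathscr F_1\otimes\mathscr F_2\to\mathscr F_3$ induces a pairing of these spectral sequences, given on $\rE_2$ by cup product, for which the differentials obey the Leibniz rule.

\subsection{Homological algebra.}
For a line bundle $\sL$ on $Z$, put
\[
Q(\sL)=i^*i_*\sL\otimes\sL^\vee,\qquad R(\sL)=Q(\sL)^\vee.
\]
By adjunction $i_*R(\sL)\cong\RHom(i_*\sL,i_*\sL)$. So the spectral sequence of $R(\sL)$ is the local-to-global spectral sequence $\rE(\sL)$. We write $\rd_r^{\sL}$ for its differentials.

Locally $\sL$ is trivial, $\sI=(z_1,\dots,z_m)$, and $i_*\sL$ is resolved by the Koszul complex
\[
\mathscr K=\textstyle\bigwedge_{\sO_X}(\xi_1,\dots,\xi_m),\qquad\partial\xi_j=z_j.
\]
Its differential vanishes on $Z$, which gives the usual canonical identifications
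\[
\sH^{-q}Q(\sL)=\wedge^q\sN^\vee,\qquad\sH^qR(\sL)=\wedge^q\sN.
\]
The basis of $\sN$ dual to the $z_j$ is represented by the operators $\iota_j=\partial/\partial\xi_j$ on $\mathscr K$. Hence the Yoneda product on $\wedge^*\sN$ is the exterior product, and the $\rd_r^{\sL}$ are derivations for it.

\begin{proposition}\label{obstruction}
In the spectral sequence of $Q(\sM)$, the class $1\in\rH^0(Z,\sO_Z)$ satisfies
\[
\rd_2(1)=\pm\KS(c_1(\sM))\in\rH^2(Z,\sN^\vee).
\]
\end{proposition}

\begin{proof}
Take a locally free resolution $(P,\partial)$ of $i_*\sM$. Cover $Z$ by affine open sets $U_a\subset X$ on which $\sM$ has generators $s_a$, with $s_b=g_{ab}s_a$. Lift $s_a$ to $\tilde s_a\in P^0(U_a)$ and $g_{ab}$ to $\tilde g_{ab}\in\sO_X(U_a\cap U_b)$. Choose sections $t_{ab}$ of $P^{-1}$ with $\partial t_{ab}=\tilde s_b-\tilde g_{ab}\tilde s_a$. Then
\[
u_{abc}=t_{bc}-t_{ac}+\tilde g_{bc}t_{ab}
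\quad\text{satisfies}\quad
\partial u_{abc}=(\tilde g_{ac}-\tilde g_{ab}\tilde g_{bc})\,\tilde s_a.
\]
In $Q(\sM)=P|_Z\otimes\sM^\vee$, the \v{C}ech cochain $\tilde s_a/s_a$ lifts $1$. Its coboundary is $\partial(t_{ab}/s_b)$, and the coboundary of $t_{ab}/s_b$ is $u_{abc}/s_c$. So $u_{abc}/s_c$ represents $\pm\rd_2(1)$.

The isomorphism $\sH^{-1}(P|_Z)\cong\sN^\vee\otimes\sM$ takes a section $u$ of $P^{-1}$ with $\partial u\in\sI P^0$ to the image of $\partial u$ in $\sI/\sI^2\otimes\sM$. Our cocycle therefore becomes
\[
1-\tilde g_{ab}\tilde g_{bc}/\tilde g_{ac}\in\sI/\sI^2.
\]
Its image in $\Omega^1_X|_Z$ is minus the coboundary of $d\log\tilde g_{ab}$. As $d\log\tilde g_{ab}$ lifts $d\log g_{ab}$, that coboundary defines $\KS(c_1(\sM))$.
\end{proof}

\begin{proposition}\label{twist}
For line bundles $\sL,\sM$ on $Z$ and $x\in\rH^p(Z,\wedge^q\sN)$, we have
\[
\rd_2^{\sL}(x)-\rd_2^{\sM\otimes\sL}(x)=\pm\KS(c_1(\sM))\ctr x.
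\]
\end{proposition}

\begin{proof}
Applying $i^*$ to the product map $i_*\sM\otimes i_*\sL\to i_*(\sM\otimes\sL)$ gives
\[
Q(\sM)\otimes Q(\sL)\to Q(\sM\otimes\sL).
\]
Locally the product map is represented by the multiplication $\mathscr K\otimes\mathscr K\to\mathscr K$, so on cohomology sheaves we get the exterior product of $\wedge^*\sN^\vee$. The adjoint morphism
\[
Q(\sM)\otimes R(\sM\otimes\sL)\to R(\sL)
\]
thus induces contraction on cohomology sheaves, with $1$ acting as the identity. The Leibniz rule for the product of $1$ and $x$ reads
\[
\rd_2^{\sL}(x)=\pm\rd_2(1)\ctr x+\rd_2^{\sM\otimes\sL}(x).
\]
Now apply Proposition \ref{obstruction}.
\end{proof}

\subsection{Duality.}

\begin{proposition}\label{dual}
Let $\sL'=\sL^\vee\otimes\det\sN$. There is an isomorphism of spectral sequences $\rE(\sL)\cong\rE(\sL')$ which is multiplication by $(-1)^q$ on $\rH^p(Z,\wedge^q\sN)$. In particular $\rd_2^{\sL'}=-\rd_2^{\sL}$.
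\end{proposition}

\begin{proof}
The duality isomorphism $(i_*\sL)^\vee[m]\cong i_*\sL'$ gives a perfect pairing $i_*\sL\otimes i_*\sL'\to\sO_X[m]$. Transposition with respect to it is an isomorphism
\[
\RHom(i_*\sL,i_*\sL)\cong\RHom(i_*\sL',i_*\sL')
\]
which reverses products, with the Koszul sign rule. As $\wedge^*\sN$ is graded commutative, the induced map on cohomology sheaves is an automorphism of $\sO_Z$-algebras. It suffices to check locally that it is $-1$ on $\sN$.

Locally both sheaves are resolved by $\mathscr K$, and the pairing $\langle a,b\rangle$ is, up to a unit, the coefficient of $\xi_1\cdots\xi_m$ in $ab$. The operator $\iota_j$ is an odd derivation, and no element of its image involves $\xi_1\cdots\xi_m$. Hence
\[
\langle\iota_ja,b\rangle+(-1)^{|a|}\langle a,\iota_jb\rangle=0,
\]
which says that the transpose of $\iota_j$ is $-\iota_j$.
\end{proof}

\begin{theorem}\label{formula}
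For every $x\in\rH^p(Z,\wedge^q\sN)$,
\[
\rd_2^{\sL}(x)=\pm\,\KS\big(c_1(\sL)-\tfrac12c_1(\det\sN)\big)\ctr x.
\]
\end{theorem}

\begin{proof}
Take $\sM=\sL^{-2}\otimes\det\sN$ in Proposition \ref{twist}. Then $\sM\otimes\sL=\sL'$, so the left-hand side there is $2\rd_2^{\sL}(x)$ by Proposition \ref{dual}.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The corrected theorem.}
We return to a Lagrangian $L\subset X$. The symplectic form identifies the normal and conormal sequences
\[
0\to\sT_L\to\sT_X|_L\to\sN\to0,\qquad
0\to\sN^\vee\to\Omega^1_X|_L\to\Omega^1_L\to0.
\]
Thus $\sN=\Omega^1_L$ and $\det\sN=K_L$. Moreover, if $e\in\rH^0(L,\Omega^1_L)$ is the normal vector field of a deformation of $L$ in $X$, then $\KS(e)\in\rH^1(L,\sT_L)$ is, up to sign, the Kodaira--Spencer class of that deformation.

\begin{proof}[Proof of Theorem \ref{corrected}]
Part 1 is Theorem \ref{formula}.

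For part 2, the class $\omega\in\rH^1(L,\sN)$ comes from $X$, so it lifts to $\tilde\omega\in\rH^1(L,\sT_X|_L)$. For $\alpha\in\rH^2(L,\sN^\vee)$, we can compute $\alpha\ctr\omega$ by pairing $\tilde\omega$ with the image of $\alpha$ in $\rH^2(L,\Omega^1_X|_L)$. This image is zero when $\alpha$ is a value of $\KS$. Hence $\rd_2(\omega)=0$ by part 1.

For part 3, let $V^k=\bigoplus_{p+q=k}\rH^p(L,\Omega^q_L)$, which has dimension $b_k(L)$. Degeneration implies the stated equality. Conversely, the equality forces all differentials leaving total degrees $n-1$ and $n$ to vanish. Suppose inductively that $\rE_r=\rE_2$. We have $\rd_r(\omega)=0$, by part 2 if $r=2$ and because the target is zero if $r>2$. So $\rd_r$ commutes with multiplication by $\omega$. Let $x\in V^k$.

If $k<n-1$, choose $j$ with $k+2j\in\{n-1,n\}$. Then $\omega^j\rd_r(x)=\rd_r(\omega^jx)=0$. Since $j\le n-k-1$, hard Lefschetz shows that $\omega^j$ is injective on $V^{k+1}$, so $\rd_r(x)=0$.

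If $k>n$, choose $j$ with $k-2j\in\{n-1,n\}$. Since $j\le k-n$, hard Lefschetz gives $x=\omega^jy$ with $y\in V^{k-2j}$, so $\rd_r(x)=\omega^j\rd_r(y)=0$.

Thus $\rd_r=0$, which completes the induction.
\end{proof}

\subsection{A product of elliptic curves.}\label{sec:surface}

\begin{proof}[Proof of Theorem \ref{surface}]
Let $S\to\mathbf P^1$ be the Weierstrass fibration with fibres
\[
Y_t:\quad y^2=x^3+x+t^{12},
\]
where the coefficients $1$ and $t^{12}$ are viewed as sections of $\sO(8)$ and $\sO(12)$. The discriminant $4+27t^{24}$ has $24$ simple zeros, so $S$ is a smooth projective K3 surface. The fibres $Y_1$ and $Y_{-1}$ are copies of the same elliptic curve $Y$. The $j$-invariant $j(t)=6912/(4+27t^{24})$ satisfies $j'(1)\ne0$.

Let $X=S^{[2]}$, a projective hyperkähler fourfold. For $t\ne-1$ the fibres $Y_t$ and $Y_{-1}$ are disjoint, so $(u,v)\mapsto\{u,v\}$ embeds $Y_t\times Y_{-1}$ in $X$. The symplectic form of $X$ pulls back to the sum of the forms on the two factors of $S\times S$. Hence
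\[
L=Y_1\times Y_{-1}=Y\times Y
\]
is a smooth Lagrangian. Let $\sL=\sO_L(\Delta)$, with $\Delta$ the diagonal of $Y\times Y$. Since $\rH^3(L,\sO_L)=0$, the differential $\rd_2$ vanishes on all of $\rH^1(L,\Omega^1_L)$.

Over $\C[\varepsilon]$ with $\varepsilon^2=0$, we have the first-order deformation $Y_{1+\varepsilon}\times Y$ of $L$ in $X$. Let $e\in\rH^0(L,\sN)$ be its normal vector field, and suppose that $\rd_2(e)=0$. By the exact sequence of low-degree terms
\[
\Ext^1(i_*\sL,i_*\sL)\longrightarrow\rH^0(L,\sN)\xrightarrow{\ \rd_2\ }\rH^2(L,\sO_L),
\]
the class $e$ comes from a flat deformation $\mathscr G$ of $i_*\sL$ over $\C[\varepsilon]$. By Nakayama's lemma $\mathscr G$ is locally cyclic, so it is a line bundle on a flat deformation of $L$ in $X$. The first arrow above sends $\mathscr G$ to this deformation of the support. Therefore $\sO_L(\Delta)$ extends to a line bundle on $Y_{1+\varepsilon}\times Y$.

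The extension is a family of degree one line bundles on $Y$, parametrised by $Y_{1+\varepsilon}$. It defines a morphism
\[
Y_{1+\varepsilon}\to\Pic^1(Y)\times\operatorname{Spec}\C[\varepsilon]=Y\times\operatorname{Spec}\C[\varepsilon]
\]
of flat $\C[\varepsilon]$-schemes. This is the identity modulo $\varepsilon$, hence an isomorphism. So $j(1+\varepsilon)=j(1)$, contradicting $j'(1)\ne0$. Thus $\rd_2(e)\ne0$.
\end{proof}

\begin{remark}\label{gap}
For $x$ primitive of degree $k$, the proof of (A) in \cite{M1} writes $\rd_2x=\rd_2^ox+\omega\,\rd_2'x$, with $\rd_2^ox$ and $\rd_2'x$ primitive. It then treats $\rd_2'$ as commuting with $\omega^{n-k+1}$, and concludes that $\rd_2'=0$. But commutation of $\rd_2$ with $\omega$ gives only $\omega^{n-k+2}\rd_2'x=0$, an identity satisfied by every primitive class of degree $k-1$.

In the example, complete $e$ to a basis $e,e'$ of $\rH^0(L,\Omega^1_L)$. The class $ee'$ is primitive of middle degree, and
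\[
\rd_2(ee')=\rd_2(e)\,e'-e\,\rd_2(e')\ne0
\]
in $\rH^2(L,\Omega^1_L)=\rH^2(L,\sO_L)\otimes\rH^0(L,\Omega^1_L)$. A surface has no primitive cohomology in degree $3$, so $\rd_2'(ee')\ne0$.
\end{remark}

\subsection{Bundles on a curve of genus two.}
Let $S$ be the double cover of $\mathbf P^2$ branched over a very general sextic. It is a K3 surface whose Picard group is generated by the pull-back $h$ of a line. A smooth curve $C\in|h|$ has genus $2$. Let $L=L_C$ be the moduli space of stable bundles of rank $2$ and degree $1$ on $C$, a smooth projective fivefold, and let $F$ be a fibre of $\det:L\to\Pic^1(C)$. We use three classical facts. Cohomology has complex coefficients.

\begin{enumerate}
\item[(i)] The moduli space $X$ of stable sheaves on $S$ with Mukai vector $(0,2h,-1)$ is a projective hyperkähler tenfold, and push-forward from $C$ embeds $L$ in $X$; see \cite{DEL,He}.
\item[(ii)] $F$ is a smooth intersection of two quadrics in $\mathbf P^5$ \cite{N}. In particular $\rH^1(F)=0$, and $\rH^2(F)$ is spanned by the ample class $-c_1(K_F)$.
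\item[(iii)] Let $\mathscr U$ be a universal bundle on $C\times L$, and define
\[
\mu:\rH^1(C)\to\rH^3(L),\qquad\mu(a)=\mathrm{pr}_{L*}\big(\mathrm{pr}_C^*a\cup c_2(\mathscr U)\big).
\]
Then $a\mapsto\mu(a)|_F$ is an isomorphism $\rH^1(C)\to\rH^3(F)$ \cite{MN}.
\end{enumerate}
The symplectic form of $X$ is the trace of the Yoneda product. On the tangent space $\Ext^1_C(\mathscr V,\mathscr V)$ to $L$ at a bundle $\mathscr V$, it factors through $\Ext^2_C(\mathscr V,\mathscr V)=0$. So $L$ is Lagrangian.

\begin{proposition}\label{periods}
For general $C\in|h|$ there are $e\in\rH^0(L,\Omega^1_L)$ and $x\in\rH^1(L,\Omega^2_L)$ with $(\KS(e)\ctr x)|_F\ne0$.
\end{proposition}

\begin{proof}
We use Griffiths' theorem that, in a smooth projective family, the Gauss--Manin connection acts on the graded pieces of the Hodge filtration by contraction with the Kodaira--Spencer class \cite[Chapter 10]{V}.

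The preimage of a general tangent line to the sextic is an irreducible curve with one node. So the rational map from $|h|$ to the moduli space of stable curves meets both the boundary and the interior, and is non-constant. By Torelli's theorem, the period map on the smooth members of $|h|$ is non-constant too. A general $C$ is therefore the central fibre of a family $C_t\in|h|$ over a disc whose Kodaira--Spencer class $\kappa\in\rH^1(C,\sT_C)$ satisfies $\kappa\ctr a\ne0$ for some $a\in\rH^0(C,\Omega^1_C)$.

The relative moduli space, with fibres $L_{C_t}$, is a deformation of $L$ in $X$. Let $e$ be its normal vector field. Since the rank and degree are coprime, $\mathscr U$ can be chosen in the family. Then $\mu$ is a morphism of variations of Hodge structure of type $(1,1)$. So $x=\mu(a)$ lies in $\rH^1(L,\Omega^2_L)$, and Griffiths' theorem gives
\[
\KS(e)\ctr x=\pm\mu(\kappa\ctr a).
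\]
By (iii), this class has non-zero restriction to $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fivefold}]
Take $C$, $e$ and $x$ as in Proposition \ref{periods}; in particular $e\ne0$. If $c_1(\sL)=s\,c_1(K_L)$, Theorem \ref{formula} gives
\[
\rd_2(x)=\pm(s-\tfrac12)\,\KS(c_1(K_L))\ctr x.
\]
It remains to show that $\KS(c_1(K_L))\ctr x\ne0$.

Let $J=\Pic^0(C)$ and consider
\[
\pi:F\times J\to L,\qquad(\mathscr V,\eta)\mapsto\mathscr V\otimes\eta.
\]
Identify $\Pic^1(C)$ with $J$ using the point under $F$. Then $\pi$ is the base change along $\det$ of multiplication by $2$ on $J$. Hence $\pi$ is a finite étale cover, $\pi^*$ is injective on cohomology, and its image contains $\rH^*(J)$. Since $\rH^1(F)=0$, the map $\pi^*$ identifies $\rH^1(L)$ with $\rH^1(J)$.

Again since $\rH^1(F)=0$, we have $\pi^*\omega=\omega_F+\omega_J$, where $\omega_F$ and $\omega_J$ are ample classes on the factors. By (ii), $\omega_F=-\lambda c_1(K_F)$ for some $\lambda>0$. As $\pi$ is étale, $\pi^*c_1(K_L)=c_1(K_F)$. So the class
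\[
\theta=\omega+\lambda c_1(K_L)
\]
satisfies $\pi^*\theta=\omega_J$. An ample class on $J$ is a non-degenerate tensor in $\rH^0(J,\Omega^1_J)\otimes\rH^1(J,\sO_J)$. Completing $e_1=e$ to a basis $e_1,e_2$ of $\rH^0(L,\Omega^1_L)$, we can therefore write
\[
\theta=e_1\cup f_1+e_2\cup f_2,
\]
where $f_1,f_2$ is a basis of $\rH^1(L,\sO_L)$.

The class $\omega$ comes from $X$, so $\KS(\omega)=0$. It follows that
\[
\lambda\,\KS(c_1(K_L))\ctr x=\KS(\theta)\ctr x=\pm\sum_{j=1}^2(\KS(e_j)\ctr x)\cup f_j.
\]
Pull this back to $F\times J$. Its Künneth component in $\rH^3(F)\otimes\rH^1(J)$ is
\[
\pm\sum_{j=1}^2(\KS(e_j)\ctr x)|_F\otimes\pi^*f_j.
\]
The classes $\pi^*f_1$ and $\pi^*f_2$ are linearly independent, and the coefficient of the first is non-zero by Proposition \ref{periods}. Hence $\KS(c_1(K_L))\ctr x\ne0$.
\end{proof}

\section{Variants}\label{sec:variants}

\subsection{The row $q=1$.}
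The non-zero differential of Theorem \ref{fivefold} starts in the row $q=2$. On the row $q=1$ the canonical class contributes nothing, and this rescues (B) and (C) in some cases. Let $L\subset X$ be as in the introduction.

\begin{proposition}\label{row}
For $x\in\rH^p(L,\Omega^1_L)$ we have
\[
\KS(c_1(K_L))\ctr x=0,\qquad\rd_2^{\sL}(x)=\pm\KS(c_1(\sL))\ctr x.
\]
\end{proposition}

\begin{proof}
Applying $i^*$ to $\sO_X\to i_*\sO_L$ gives a section of $Q(\sO_L)\to\sO_L$. Dually, $\sO_L$ is a direct summand of $R(\sO_L)$. So every differential of $\rE(\sO_L)$ which ends in the row $q=0$ vanishes. Theorem \ref{formula} for $\sO_L$ now gives the first identity, and the same theorem for $\sL$ gives the second.
\end{proof}

\begin{corollary}
Suppose that $n\le2$, or that the algebra $\bigoplus\rH^p(L,\Omega^q_L)$ is generated by classes with $q\le1$. Then $\rE(\sL)$ degenerates if and only if contraction with $\KS(c_1(\sL))$ kills $\rH^p(L,\Omega^1_L)$ for all $p$. In particular, \textup{(B)} and \textup{(C)} hold for such $L$.
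\end{corollary}

\begin{proof}
By Proposition \ref{row}, the condition says that $\rd_2$ vanishes on the row $q=1$. It is therefore necessary. Assume that it holds.

Under the hypothesis on generators we argue as in \cite{M3}. By induction on $r$, each $\rd_r$ is a derivation of $\rE_2$ which kills the generators, so it is zero.

If $n=1$, all differentials vanish for degree reasons. If $n=2$, only $\rd_2:\rH^0(L,\Omega^2_L)\to\rH^2(L,\Omega^1_L)$ remains. For $x\in\rH^0(L,\Omega^2_L)$ and any $e\in\rH^0(L,\Omega^1_L)$ we have $xe=0$, so $\rd_2(x)e=-x\,\rd_2(e)=0$. Serre duality gives $\rd_2(x)=0$.

Finally, rational powers of $K_L$ satisfy the condition by Proposition \ref{row}. If $\sL$ extends to the first infinitesimal neighbourhood, its transition functions lift to a cocycle modulo $\sI^2$. Then $c_1(\sL)$ lifts to $\rH^1(L,\Omega^1_X|_L)$, so $\KS(c_1(\sL))=0$.
\end{proof}

\subsection{Square roots of the canonical bundle.}
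If $\sL^{\otimes2}\cong K_L$, Proposition \ref{dual} gives an automorphism of $\rE(\sL)$ which acts by $(-1)^q$ on the row $q$ of every page. Since $\rd_r$ lowers $q$ by $r-1$, it vanishes for all even $r$. This argument does not reach the odd differentials, whose vanishing is the theorem of \cite{M2}. For a general line bundle, we do not know whether $\rd_2=0$ implies degeneration.

\end{document}
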